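\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pk}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Limiting laws of the largest eigenvalues of a random tensor\\ built from high-dimensional data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_n\in\R^p$ be independent vectors with i.i.d.\ standardized coordinates. For a fixed $m\geq 3$, let $\mathbf T^\circ$ be the off-diagonal part of the tensor $\mathbf T=\sum_{k=1}^n X_k^{\otimes m}$. We find the limiting distribution of the largest eigenvalue of $\mathbf T^\circ$ on both sides of the critical sample size $p^{m-1}$. For sub-Gaussian data with $p^{m-1}=o(n)$ we prove edge universality: the top eigenvalues converge to a Poisson process, and the largest one to a Gumbel law, with a normalization that does not depend on the population. This is the analogue for tensors of the Tracy--Widom law for sample covariance matrices, and the exponent $m-1$ cannot be lowered. For $n\leq p^{m-1-\delta}$ the largest eigenvalue follows the longest observation. Unless the squared entries are constant, the limit is again a Gumbel law, now on a scale that depends on the fourth moment.
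\end{abstract}

\section{Introduction}

Let $X_k=(x_{k1},\dots,x_{kp})'$, $1\leq k\leq n$, be independent observations from a population in $\R^p$, and fix an integer $m$. The sample moment tensor of order $m$ is
\[
\mathbf T=\sum_{k=1}^n X_k^{\otimes m}=\Big(\sum_{k=1}^n x_{ki_1}\cdots x_{ki_m}\Big)_{1\leq i_1,\dots,i_m\leq p}.
\]
Let $\mathbf T^\circ$ be obtained from $\mathbf T$ by setting to zero every entry with a repeated index. If the coordinates of the population are independent and centered, then $\mathbf T^\circ$ is pure noise, and one needs its size in order to recognize a signal. Jiang and Xie \cite{JX} measured $\mathbf T^\circ$ by its largest entry and obtained a Gumbel law. Point process versions are in Heiny, Mikosch and Yslas \cite{HMY}.

The largest entry detects an interaction among $m$ coordinates. A signal spread over many coordinates is seen instead in the largest eigenvalue, which is the subject of this paper. Let $\Sp$ be the unit sphere of $\R^p$ and put
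\begin{equation}\label{defF}
F(u)=\langle \mathbf T^\circ,u^{\otimes m}\rangle,\qquad \lambda_1=\max_{u\in\Sp}F(u).
\end{equation}
Following Lim \cite{Lim} and Qi \cite{Qi}, a real number $\lambda$ is an eigenvalue with eigenvector $u\in\Sp$ if $\mathbf T^\circ(u,\dots,u,\cdot)=\lambda u$. The eigenvalues are thus the critical values of $F$ on $\Sp$. There are finitely many, and we list them as $\lambda_1>\lambda_2>\cdots$. For odd $m$, $\lambda_1$ is the injective norm of $\mathbf T^\circ$. Maxima of this kind appear in projection pursuit and in the skewness and kurtosis tests of Malkovich and Afifi \cite{MA}. For fixed $p$, see Kuriki and Takemura \cite{KT}.

For $m=2$ the theory is classical. Johnstone \cite{Jo} proved the Tracy--Widom law for the largest eigenvalue of a Gaussian sample covariance matrix. Soshnikov \cite{So} and Pillai and Yin \cite{PY}, among others, showed that this law is universal. The proofs use joint eigenvalue densities, traces of powers, or resolvents, and none of these tools has a counterpart of comparable precision when $m\geq3$.

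For $m\geq 3$, Al-Ghattas, Chen and Sanz-Alonso \cite{ACS} gave the sharp order $\sqrt{np}+p^{m/2}$ for the norm of $\mathbf T-E\mathbf T$. Mikulincer \cite{Mi} proved a Gaussian approximation of the whole tensor when $n\gg p^{2m-1}$, under regularity assumptions. More is known for tensors with independent Gaussian entries, which are the spherical spin glasses. Auffinger, Ben Arous and \v{C}ern\'y \cite{ABC} computed the mean number of their critical points, and Subag \cite{Su1} the second moment. Subag and Zeitouni \cite{SZ} then found the limiting law of the extreme critical values. These works rest on exact Gaussian formulas. For independent non-Gaussian entries, Sawhney and Sellke \cite{SS} proved universality of the leading order. We know of no earlier result on the fluctuations of the largest eigenvalue of a sample tensor with $m\geq3$ and $p\to\infty$, even for a Gaussian population.

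We determine these fluctuations when $n\gg p^{m-1}$ and when $n\leq p^{m-1-\delta}$. The first case is the main one. There the fluctuations have relative size $1/p$, so $\mathbf T^\circ$ has to be compared with a Gaussian tensor to that precision.

We write $\xrightarrow{d}$ for convergence in distribution, and ``w.h.p.'' for ``with probability tending to one''. The Euclidean norm is $|\cdot|$, the $\ell_r$ norm is $\|\cdot\|_r$, and $u\circ v$ is the coordinatewise product. Section 2 contains the results and some comments. Section 3 contains the technical lemmas, followed by the proofs of the theorems.

\section{Main Results}

From now on $m\geq 3$ is fixed, $n\to\infty$, $p=p_n\to\infty$, and
\begin{equation}\label{iid}
\text{the } x_{ki}\ \text{are i.i.d.\ with}\ Ex_{11}=0\ \text{and}\ Ex_{11}^2=1.
\end{equation}
Let $\mu$ be the semicircle law on $[-2,2]$. The function
\[
\Theta(t)=\frac{1+\log(m-1)-t^2}{2}+\int\log\Big(t\sqrt{\tfrac{m}{m-1}}-x\Big)\mu(dx),\qquad t>2\sqrt{\tfrac{m-1}{m}},
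\]
is strictly decreasing and has a unique zero $E_0$; see \cite{ABC}. Put $c_0=-\Theta'(E_0)>0$. For $m=3$ one has $E_0\approx1.657$ and $c_0\approx0.625$. Let $K_0=K_0(m)$ be the constant of Subag and Zeitouni, characterized by Lemma \ref{SZ}(a) below, and set
\begin{equation}\label{center}
b_p=E_0p-\frac{\log p}{2c_0}+K_0,\qquad a_p=b_p-\kappa_0,\qquad \kappa_0=\frac{m-1}{4}\big[(3m-2)E_0+2c_0\big].
\end{equation}
Let $\xi_1>\xi_2>\cdots$ be the points of a Poisson process $\Pi$ on $\R$ with intensity $e^{-c_0y}dy$.

\begin{theorem}\label{th1}
Assume \eqref{iid} and $Ee^{t_0x_{11}^2}<\infty$ for some $t_0>0$. If $p^{m-1}=o(n)$, then for each fixed $k$,
\[
\Big(\sqrt{\frac{p}{m!\,n}}\,\lambda_j-a_p\Big)_{1\leq j\leq k}\xrightarrow{d}(\xi_j)_{1\leq j\leq k},
\]
and the corresponding eigenvectors satisfy $\|u\|_4=O_P(p^{-1/4})$. In particular,
\[
P\Big(\sqrt{\frac{p}{m!\,n}}\,\lambda_1-a_p\leq z\Big)\to\exp\Big\{-\frac1{c_0}e^{-c_0z}\Big\},\qquad z\in\R .
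\]
\end{theorem}

Finitely many moments suffice once $n$ exceeds $p^{m-1}$ by a power.

\begin{theorem}\label{th2}
Assume \eqref{iid} and $p=O(n^\alpha)$ with $0<\alpha<1/(m-1)$. If $E|x_{11}|^{r}<\infty$ for some $r>6m(1+\alpha)/(1-(m-1)\alpha)$, then the conclusions of Theorem \ref{th1} hold.
\end{theorem}

The next theorem concerns the other side of the threshold, which includes all $p\geq n$. Put $\ell_n=\sqrt{2\log n}-(\log\log n+\log4\pi)/(2\sqrt{2\log n})$.

\begin{theorem}\label{th3}
Assume \eqref{iid}, $Ee^{t_0x_{11}^2}<\infty$ for some $t_0>0$, and $\nu:=(Ex_{11}^4-1)^{1/2}>0$. If $n\leq p^{m-1-\delta}$ for some $\delta>0$, then there are constants $d_n$ such that
\[
P\Big(\sqrt{2\log n}\,\Big[\frac{2(\lambda_1-p^{m/2}-d_n)}{m\nu\, p^{(m-1)/2}}-\ell_n\Big]\leq z\Big)\to\exp\{-e^{-z}\},\qquad z\in\R.
\]
If $n\leq p^{m-3/2-\delta}$, one can take $d_n=0$.
\end{theorem}

Some comments follow.

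\medskip
1. The exponent $m-1$ in Theorem \ref{th1} is optimal. At $u=X_1/|X_1|$ the first observation contributes $(1+o_P(1))p^{m/2}$ to $F(u)$, and the others contribute $O_P(\sqrt n)$. So the conclusion fails, already at leading order, if $\limsup n/p^{m-1}<1/(m!E_0^2)$.

\medskip
2. The centering $a_p$ involves neither $n$ nor the law of $x_{11}$, and no symmetry or moment matching is assumed. Theorems \ref{th1} and \ref{th2} therefore give distribution-free asymptotic critical values for $\lambda_1$.

\medskip
3. Deleting the diagonal changes the limit. It moves the top eigenvalues by $\kappa_0$, which is of the same order as their fluctuations.

\medskip
4. We take the Gaussian limit with the diagonal present from \cite{SZ}. The idea of following critical points under a small perturbation is also from that paper. Replacing one summand at a time is Lindeberg's method, used for spin glasses in \cite{CH,SS} and for extreme eigenvalues of matrices in \cite{TV}. The usual smoothing of the maximum over a net costs an error proportional to $p$, so we use it only to show that the top of $F$ is strictly concave. The fine comparison is made on a weighted sum over local maxima. The weights contain a small tilt by $\sqrt p\,\|u\|_4^2$, which absorbs the replacement errors. As a result, no prior delocalization estimate is needed for non-Gaussian data; see Lemma \ref{step}.

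\medskip
5. We do not treat the window $p^{m-1-o(1)}\leq n\leq Cp^{m-1}$, or the case $\nu=0$ of Theorem \ref{th3}. The moment condition in Theorem \ref{th2} is not claimed to be optimal.

\section{Proofs}

\subsection{Some Technical Lemmas}

The letters $C,c$ denote positive constants that depend only on $m$ and on quantities declared fixed. All estimates are for large $n$.

A \emph{form} is a homogeneous polynomial $S$ of degree $m$ on $\R^p$. Put $\|S\|=\max_{\Sp}|S|$. By polarization, $\|\nabla^lS(u)\|\leq C\|S\|$ for $|u|\leq1$. For $u\in\Sp$, let $\grad S(u)$ be the projection of $\nabla S(u)$ on $u^\perp$, and let
\[
A_S(u)=\big(mS(u)I-\nabla^2S(u)\big)\big|_{u^\perp}
\]
be minus the spherical Hessian. We regard $A_S(u)$ and its inverse as $p\times p$ matrices vanishing on $u$; matrix inequalities refer to $u^\perp$. The map $u\mapsto A_S(u)$ is $C\|S\|$-Lipschitz.

We call $S(u)$ the \emph{height} of $u$. A \emph{peak} is a critical point with $A_S(u)>0$, and $\Pk(S)$ is the set of peaks. For even $m$, the points $\pm u$ are counted once. Put
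\[
V(u)=\sqrt p\,\|u\|_4^2\in[1,\sqrt p\,],\qquad u\in\Sp .
\]
Peaks give nonsingular solutions $(u,t)$ of $\nabla S(u)=tu$, $|u|^2=1$. By B\'ezout's theorem, $|\Pk(S)|\leq 2(m-1)^p\leq m^p$. Hence, for fixed $\delta>0$ and $\beta\geq2(2+\log m)/\delta$, every form satisfies
\begin{equation}\label{low}
\sum_{u\in\Pk(S):\,S(u)\leq(E_0-\delta)p}e^{\beta(S(u)-b_p)+V(u)}\leq e^{-p}.
\end{equation}

Let $e_m$ be the elementary symmetric polynomial, so that $F=\sum_kf_k$ with $f_k(u)=m!\,e_m(X_k\circ u)$. For $a\in\R^p$ put $s_l=\sum_ia_i^l$ and $\|a\|_*=|s_1|+|a|$. Newton's identities give
\begin{equation}\label{newton}
m!\,e_m(a)=s_1^m-\tbinom m2s_1^{m-2}s_2+\cdots,
\end{equation}
where each omitted monomial contains $s_2^2$ or some $s_l$ with $l\geq3$. Since $|s_l|\leq|a|^l$ for $l\geq2$, this and polarization yield
\begin{equation}\label{polar}
|m!\,e_m(a)-s_1^m|\leq C|a|^2\|a\|_*^{m-2},\qquad
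|\nabla^lf_k(u)[w^{\otimes l}]|\leq C\|X_k\circ u\|_*^{m-l}\|X_k\circ w\|_*^l .
\end{equation}
For $u\in\Sp$ we have $\|X_k\circ u\|_*\leq2|X_k|$. If $Ee^{x_{11}^2/K^2}\leq2$, then $E\exp(c\|X_k\circ u\|_*^2/K^2)\leq2$. Standard facts on nets and concentration can be found in \cite{Ve}.

Finally, with i.i.d.\ standard normal coefficients, define
\[
G(u)=\sqrt p\sum_{1\leq i_1,\dots,i_m\leq p}g_{i_1\dots i_m}u_{i_1}\cdots u_{i_m}=G_0(u)+D(u).
\]
Here $G_0$ is the sum over distinct indices and $D$ is the rest. The forms $G_0$ and $D$ are independent, and $G_0$ has the same covariance as
\[
H=\sqrt{p/(m!\,n)}\;F .
\]
For any family of linear functionals $a$ on forms with $\Var a(G)\leq Cp$, Jensen's inequality and Gaussian concentration give
\begin{equation}\label{conc}
E\sup_aa(G_0)\leq E\sup_aa(G),\qquad Ee^{t(\sup_aa(S)-E\sup_aa(S))}\leq e^{Ct^2p}\quad(S=G,G_0;\ t\in\R).
\end{equation}

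The first lemma is quoted. Parts (a) and (b) are due to Subag and Zeitouni \cite{SZ}, and (c) to Subag \cite{Su1,Su2}. Those papers write $N,p$ for our $p,m$ and consider minima.

\begin{lemma}\label{SZ}
Fix $L>0$.
\begin{enumerate}
\item[(a)] The point process of the values $G(v)-b_p$, over critical points $v$, converges in distribution to $\Pi$, vaguely on $(-\infty,\infty]$.
\item[(b)] The mean number of critical points with $|G(v)-b_p|\leq L$ is bounded.
\item[(c)] The maximum of $|\langle v,v'\rangle|$ over critical points $v\neq\pm v'$ of height at least $b_p-L$ tends to $0$ in probability.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{geom}
For each $\eta\in(0,1)$ there are $r>0$ and $\eta_1\in(0,\eta)$ with the following property. Suppose $\|S\|\leq p/\eta$, $\max_\Sp S\leq(E_0+\eta_1)p$, and $A_S\geq\eta p$ at all critical points of height at least $(E_0-\eta)p$. Then these points are more than $2r$ apart. Each $u$ with $S(u)\geq(E_0-\eta_1)p$ is within $r$ of one of them, $v=\pi_S(u)$, and
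\[
A_S(u)\geq\tfrac12\eta p,\qquad S(v)-S(u)\geq\tfrac14\eta p|u-v|^2,\qquad|\grad S(u)|\geq\tfrac12\eta p|u-v| .
\]
\end{lemma}

\begin{proof}
Choose $r<1/4$ so that $A_S\geq\eta p/2$ within distance $2r$ of each such critical point $v$. Integration along great circles from $v$ gives the other two inequalities on this cap, and hence the separation. Put $\eta_1=\eta r^2/9$. Given $u$, let $v$ maximize $S$ on the connected component of $\{S\geq(E_0-\eta_1)p\}$ containing $u$. Then $v$ is critical, and $S<(E_0-\eta_1)p$ at distance $r$ from $v$. So the component lies within distance $r$ of $v$.
\end{proof}

For $\tau>0$, let $\mathcal A_\tau$ be the family of linear functionals $a(S)=S(u)-\tau A_S(u)[w,w]$, where $u,w\in\Sp$ and $w\perp u$.

\begin{lemma}\label{KR}
\begin{enumerate}
\item[(a)] There are $\tau,\eta\in(0,1)$ such that $E\|G\|\leq p/(4\eta)$ and $E\sup_{\mathcal A_\tau}a(G)\leq(E_0-5\eta)p$.
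\item[(b)] For $\zeta\in(0,1)$, $\limsup p^{-1}E\sup\{G(u):u\in\Sp,\ \|u\|_4\geq\zeta\}<E_0$.
\item[(c)] For fixed $\beta>2E_0$ and $L>0$, $E\sum_{v\in\Pk(G)}e^{\beta(G(v)-b_p)+4V(v)}1\{G(v)\leq b_p+L\}\leq C$.
\item[(d)] Fix $L$ and put $s_0=(E_0-c_0)/m$. In probability, uniformly over peaks $v$ with $G(v)\geq b_p-L$,
\[
p\|v\|_4^4\to3,\qquad\max_i|p(A_G(v)^{-1})_{ii}-s_0|\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
At a fixed $v$, the gradient of $G$ on $\Sp$ is independent of $(G(v),A_G(v))$, and
\[
A_G(v)=mG(v)I-p\sqrt{m(m-1)}\,M_v .
\]
Here $M_v$ is a GOE matrix of order $p-1$ with off-diagonal variance $1/p$, independent of $G(v)\sim N(0,p)$. By the Kac--Rice formula \cite{ABC}, the heights $y$ of the critical points whose $M_v$ has spectrum in a set $\mathcal B$ have mean density
\begin{equation}\label{kac}
\frac{|\Sp|}{(2\pi mp)^{(p-1)/2}}\cdot\frac{e^{-y^2/(2p)}}{\sqrt{2\pi p}}\,E\Big[\big|\det\big(myI-p\sqrt{m(m-1)}M\big)\big|1_{\mathcal B}\Big],
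\end{equation}
up to a factor $1/2$ for even $m$. Apply the Cauchy--Schwarz inequality, bound $\log|x|$ by $\log\max(|x|,c)$, and use Gaussian concentration of linear spectral statistics together with the semicircle law. We find that, if $P(\mathcal B)\leq e^{-2\kappa p}$ and $\delta$ is small, the mean number of these points with $|G(v)/p-E_0|\leq\delta$ is at most
\begin{equation}\label{count}
\exp\{p(\Theta(E_0-\delta)-\kappa)+o(p)\}.
\end{equation}

(a) A net argument gives $E\|G\|\leq Cp$. For each $t>2$, the event $\|M\|>t$ has exponentially small probability. Since $E_0\sqrt{m/(m-1)}>2$, \eqref{count} and Lemma \ref{SZ}(a) show that w.h.p.\ $G$ satisfies the hypotheses of Lemma \ref{geom} for some $\eta'>0$, with associated constant $\eta_1'$. Distinguishing whether $G(u)\geq(E_0-\eta_1')p$ or not, we get w.h.p.
\[
p^{-1}\sup_{\mathcal A_\tau}a(G)\leq\max\{E_0+o(1)-\tau\eta'/2,\ E_0-\eta_1'+C\tau\}.
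\]
Take $\tau$ small, then $\eta$ small, and use \eqref{conc} to pass to the mean.

(b) Let $U$ be uniform on $\Sp$. Concentration gives $P(\|U\|_4\geq Cp^{-1/4}+t)\leq e^{-cpt^2}$. By rotation invariance and \eqref{count}, for small $\delta$ there is w.h.p.\ no critical point of height at least $(E_0-\delta)p$ with $\|v\|_4\geq\zeta/2$. By Lemma \ref{geom}, every point of such height is within $C\sqrt\delta$ of a peak that is at least as high. Now use \eqref{conc}.

(c) Let $\rho(y)$ be the mean density of the heights of peaks. In \eqref{kac}, restricted to positive definite matrices, the expectation is nondecreasing in $y$. Hence $\rho(y)\leq\rho(y')e^{y'(y'-y)/p}$ for $y\leq y'$. By Lemma \ref{SZ}(b), some $y'\in[b_p+L,b_p+L+1]$ has $\rho(y')\leq C$. Thus $\rho(b_p+y)\leq Ce^{-2E_0y}$ for $y\leq L$. The claim follows from rotation invariance and $Ee^{4V(U)}\leq C$.

(d) The spectral distribution of $M$ leaves a fixed neighborhood of $\mu$ with probability at most $e^{-cp^2}$. By \eqref{count} and the lower bound on $A_G$ obtained in (a), at the peaks in question
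\[
\tr A_G(v)^{-1}\to\int\frac{\mu(dx)}{mE_0-\sqrt{m(m-1)}\,x}=\frac{\Theta'(E_0)+E_0}{m}=s_0 .
\]
The number of these peaks is tight. Rotate $G$ by an independent Haar matrix, which preserves its law, and condition on the unrotated form. Each peak becomes uniform on $\Sp$, so $p\|v\|_4^4\to3$. Each diagonal entry of $pA_G(v)^{-1}$ becomes a bounded quadratic form in a uniform unit vector, with mean $\tr A_G(v)^{-1}$. Concentration and a union bound over $i$ finish the proof.
\end{proof}

Fix $\tau,\eta$ as in Lemma \ref{KR}(a), and the corresponding $r,\eta_1$ from Lemma \ref{geom}. Call $S$ \emph{regular} if $\|S\|\leq p/\eta$ and $A_S(u)\geq\eta p$ whenever $S(u)\geq(E_0-\eta)p$. A sufficient condition is
\begin{equation}\label{cert}
\|S\|\leq p/\eta\quad\text{and}\quad\sup_{\mathcal A_\tau}a(S)\leq(E_0-2\eta)p .
\end{equation}
By \eqref{conc}, w.h.p.\ both $G$ and $G_0$ are regular and satisfy the hypotheses of Lemma \ref{geom}. We can now remove the diagonal from the Gaussian model.

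\begin{proposition}\label{gauss}
For every sufficiently large fixed $\beta$, the variables
\[
W_\beta=\sum_{u\in\Pk(G_0)}e^{\beta(G_0(u)-b_p)+V(u)}
\]
are tight. The point process of the values $G_0(u)-a_p$, $u\in\Pk(G_0)$, converges in distribution to $\Pi$, vaguely on $(-\infty,\infty]$.
\end{proposition}

\begin{proof}
A union bound over the pair of coinciding indices gives, for $u\in\Sp$,
\begin{equation}\label{Dmom}
ED(u)^2\leq CV(u)^2,\qquad E|\nabla D(u)|^2\leq CpV(u)^2 .
\end{equation}

\emph{Step 1: tightness.} Let $\zeta>0$ be a small constant, chosen below. By Lemma \ref{KR}(b) and \eqref{conc}, there is $\eta_2\in(0,\eta_1)$ such that w.h.p.\ $G_0(u)\geq(E_0-\eta_2)p$ implies $\|u\|_4\leq\zeta$. Let $\mathcal E_L$ be the event that this implication holds, that $G_0$ satisfies the hypotheses of Lemma \ref{geom}, and that
\[
P\big(G\text{ is regular and }\max_\Sp G\leq b_p+L\bigm|G_0\big)\geq0.9 .
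\]
Then $\lim_{L\to\infty}\liminf_pP(\mathcal E_L)=1$.

Condition on $G_0\in\mathcal E_L$, and let $u$ be a peak of $G_0$ of height at least $(E_0-\eta_2)p$. With conditional probability at least $0.3$, the event in the last display occurs, $D(u)\geq0$, and $|\nabla D(u)|\leq Cp\|u\|_4^2$. In that case $v=\pi_G(u)$ satisfies $G(v)\geq G_0(u)$. Since $\grad G(u)=\grad D(u)$, Lemma \ref{geom} also gives $|v-u|\leq C_1\|u\|_4^2$, with $C_1=C_1(m)\geq1$. Take $\zeta=1/(2C_1)$. Then $\|v\|_4\geq\|u\|_4/2$, that is, $V(u)\leq4V(v)$. The map $u\mapsto v$ is injective because the peaks $u$ are more than $2r$ apart. Therefore Lemma \ref{KR}(c) and \eqref{low} give $E[W_\beta1_{\mathcal E_L}]\leq C(L)$, and $W_\beta$ is tight.

\emph{Step 2: the effect of $D$ on a high peak.} Fix $L$. By Step 1, the number of peaks $u$ of $G_0$ with $G_0(u)\geq b_p-L$ is tight, and so are their values of $V$. By \eqref{Dmom}, $D(u)=O_P(1)$ and $|\nabla D(u)|=O_P(\sqrt p)$. Hence $v=\pi_G(u)$ satisfies $|v-u|=O_P(p^{-1/2})$ and $G(v)\geq b_p-O_P(1)$. Lemmas \ref{SZ}(c) and \ref{KR}(d) now show that the peaks $u$ are asymptotically orthogonal and that $p\|u\|_4^4\to3$. In particular $\|u\|_\infty\to0$.

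Given $G_0$, the diagonal entries of $\nabla^2D(u)$ have variance at most $Cp$. The quadratic form of its off-diagonal part at a fixed unit vector has variance at most $Cp\|u\|_\infty^2$, because the repeated index must then involve a factor $u_i$. By a net argument, $\|\nabla^2D(u)\|=o_P(p)$. Writing $A=A_{G_0}(u)$, we obtain $\|A_G(u)-A\|+\|A_G(v)-A\|=o_P(p)$. By Lemma \ref{KR}(d),
\begin{equation}\label{res}
\max_i|p(A^{-1})_{ii}-s_0|\to0
\end{equation}
in probability. Taylor's formula at $u$, whose cubic remainder is $O_P(p\cdot p^{-3/2})$, gives
\begin{equation}\label{shift}
G(v)=G_0(u)+D(u)+\tfrac12\langle\nabla D(u),A^{-1}\nabla D(u)\rangle+o_P(1).
\end{equation}

We have $ED(u)D(u')=pQ(s_1,\dots,s_m)$, where $s_l=\sum_i(u_iu_i')^l$ and $Q=s_1^m-m!e_m$. By \eqref{newton}, conditionally on $G_0$, the variances of the variables $D(u)$ tend to $\sigma^2=3\binom m2$. Their covariances tend to $0$, by orthogonality and $m\geq3$. The covariance matrix of $\nabla D(u)$ is
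\[
\Gamma=p\sum_ll^2\,\partial_lQ\,\diag(u_i^{2l-2})+p\sum_{l,l'}ll'\,\partial_l\partial_{l'}Q\,\big(u_i^{2l-1}u_j^{2l'-1}\big)_{i,j},
\]
evaluated at $s_1=1$, $s_2=(3+o(1))/p$ and $s_l=o(1/p)$ for $l\geq3$. In the second sum $\partial_1^2Q=o(1)$, and the other rank-one matrices have norm $o(1)$. So, up to an error $o(p)$ in trace norm,
\[
\Gamma=\tbinom m2\diag\big(3(m-2)+4pu_i^2\big).
\]
By \eqref{res}, $\frac12\tr(A^{-1}\Gamma)\to\mu_0:=\frac12\binom m2(3m-2)s_0$. The conditional variance of the quadratic form in \eqref{shift} is at most $Cp^{-2}\|\Gamma\|\tr\Gamma=o(1)$. Thus, given $G_0$, the increments $G(v)-G_0(u)$ are asymptotically independent with law $N(\mu_0,\sigma^2)$.

\emph{Step 3: every high peak of $G$ arises in this way.} Let $B=\{w\in\Sp:p\|w\|_4^4\leq4\}$. On $B$,
\[
E(D(w)-D(w'))^2\leq Cp\,|w\circ w-w'\circ w'|^2+C|w-w'|^2 .
\]
So the Sudakov--Fernique inequality, which allows a common mean function, compares $D$ with $C\sqrt p\langle g,w\circ w\rangle+C\langle g',w\rangle$, where $g,g'$ are independent standard normal vectors. It gives $E\sup_BD\leq C\sqrt p$. For fixed $u\in\Sp$, let
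\[
R_u=\sup_{w\in B}\big[D(w)-\tfrac14\eta p|w-u|^2\big].
\]
Writing $t=|w-u|$, the same comparison gives
\[
ER_u\leq E\sup_{0\leq t\leq2}\Big[Ct\big(\sqrt p\,|g\circ u|+|g'|\big)+\big(C\sqrt p\,\|g\|_\infty-\tfrac14\eta p\big)t^2\Big]\leq C .
\]
Since $\Var D\leq C$ on $B$, we get $P(R_u\geq C+t)\leq e^{-ct^2}$.

W.h.p.\ each peak $v$ of $G$ with $G(v)\geq b_p-L$ lies in $B$, so $G_0(v)\geq b_p-O_P(\sqrt p)$. Then $u=\pi_{G_0}(v)$ is defined, and $G(v)\leq G_0(u)+R_u$ by Lemma \ref{geom}. By a union bound, the conditional probability that some peak $u$ with $G_0(u)\leq b_p-L'$ satisfies $G_0(u)+R_u\geq b_p-L$ is at most
\[
W_\beta\sup_{t\geq L'}e^{\beta t-c(t-L-C)^2}.
\]
This vanishes as $L'\to\infty$. For the remaining peaks $u$, Step 2 applies and $v=\pi_G(u)$.

\emph{Step 4: the limit.} By Step 1, the point processes $\{G_0(u)-b_p\}$ are tight. Let $\Xi$ be a subsequential limit. By Steps 2 and 3 and Lemma \ref{SZ}(a), adding independent $N(\mu_0,\sigma^2)$ variables to the points of $\Xi$ produces $\Pi$. So the $k$-th factorial moment measure of $\Xi$, convolved with $N(\mu_0,\sigma^2)^{\otimes k}$, has density $\prod_ie^{-c_0y_i}$.

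By uniqueness of Laplace transforms, a positive measure is determined by its Gaussian convolution when the latter is locally finite. Hence the factorial moment measure has density $\prod_ie^{-c_0(y_i+\mu_0+c_0\sigma^2/2)}$. These moments determine a Poisson process, and $\mu_0+c_0\sigma^2/2=\kappa_0$.
\end{proof}

In the rest of this subsection the law of $x_{11}$ may depend on $n$. We assume \eqref{iid} and, for some $K=K_n\geq1$,
\begin{equation}\label{hyp}
Ee^{x_{11}^2/K^2}\leq2,\qquad K^{6m}p^{m-1}=o(n),\qquad n\leq p^{8m}.
\end{equation}
Constants do not depend on $K$. Put $\eps=K^m\sqrt{p/n}$ and $\omega=\eps p^{(m-2)/2}$, so that $\omega\to0$. Let $h_k=\sqrt{p/(m!n)}\,f_k$, and let $g_1,\dots,g_n$ be independent copies of $G_0/\sqrt n$, independent of the data. Define
\[
S_k=h_1+\dots+h_k+g_{k+1}+\dots+g_n,\qquad S_k^\circ=S_k-h_k .
\]
Thus $S_n=H$, and $S_0$ has the law of $G_0$.

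For $h=h_1$ or $h=g_1$ there are an event $\Omega$ with $P(\Omega^c)\leq e^{-p}$, and variables $N_u\geq1$, $u\in\Sp$, with $Ee^{cN_u^2}\leq C$, such that on $\Omega$
\begin{equation}\label{summand}
\|h\|\leq C\omega p,\qquad\eps N_u^{m-2}\leq C\omega,\qquad p^{-l/2}\|\nabla^lh(u)\|\leq C\eps N_u^{m-l}\quad(0\leq l\leq m).
\end{equation}
For $h_1$, take $\Omega=\{|X_1|\leq2K\sqrt p\}$ and $N_u=1+\|X_1\circ u\|_*/K$, and use \eqref{polar}. For $g_1$, take $\Omega=\{\|g_1\|\leq Cp/\sqrt n\}$ and $N_u=1+\sqrt{n/p}\,|g_1(u)|$. In both cases $E\|h\|^6\leq p^C$. So inserting or removing $1_\Omega$ in moments of $h$ of order at most three costs $O(e^{-p/4})$.

\begin{lemma}\label{avg}
Let $\langle\cdot\rangle$ denote the average under a probability measure on a finite set, and let $\zeta(t)$ and $\Delta\geq0$ be functions on that set. Suppose $\zeta(0)=0$ and $|\zeta^{(l)}|\leq\Delta^l$ on $[0,t]$ for $1\leq l\leq4$. Then for $|s|\leq1$ and $1\leq l\leq4$,
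\[
\Big|\frac{d^l}{dt^l}\langle e^{\zeta(t)}\rangle^s\Big|\leq C\langle\Delta^le^{9t\Delta}\rangle .
\]
\end{lemma}

\begin{proof}
With $Y=\langle e^\zeta\rangle$, the derivative is a combination of terms $Y^{s-j}\prod_{i=1}^jY^{(l_i)}$, where $l_i\geq1$ and $\sum l_i=l$. We have $Y^{\pm1}\leq\langle e^{t\Delta}\rangle$ and $|Y^{(l_i)}|\leq C\langle\Delta^{l_i}e^{t\Delta}\rangle$. A product of averages of nonnegative increasing functions of $\Delta$ is at most the average of their product.
\end{proof}

The next lemma is the coarse comparison, with precision $o(p)$.

\begin{lemma}\label{coarse}
Under \eqref{hyp}, the forms $H,S_1^\circ,\dots,S_n^\circ$ are all regular with probability at least $1-e^{-cp}$.
\end{lemma}

\begin{proof}
Fix $C_1,\delta>0$. Let $\mathcal A$ consist of at most $e^{C_1p}$ functionals, each of the type $\pm S(u)$ or in $\mathcal A_\tau$. We claim that, uniformly in $k$,
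\begin{equation}\label{claim}
P\big(\max_{\mathcal A}a(S_k)\geq E\max_{\mathcal A}a(G)+\delta p\big)\leq e^{-cp}.
\end{equation}
At a cost $ne^{-p}$ in probability, replace each $h_j$ by $h_j1\{|X_j|\leq2K\sqrt p\}$, and write $\tilde h_j$ and $\tilde S_k$ for the resulting forms. Put $b=4C_1/\delta$ and $Z(S)=\sum_{\mathcal A}e^{b\,a(S)}$, and fix $s\in(0,1]$.

By \eqref{polar}, $|a(\tilde h_1)|\leq C\eps(N_u+N_w)^m\leq C\omega(N_u+N_w)^2$. Therefore $\Delta=b|a(\tilde h_1)|$ satisfies $E\Delta^3e^{9\Delta}\leq C\eps^3$. The same bound holds for $g_1$, since $a(g_1)$ is Gaussian with variance at most $C\eps^2$.

For fixed $S$, expand $t\mapsto(Z(S+th)/Z(S))^s$ to second order, with $h=\tilde h_1$ and with $h=g_1$. The expectations of the two Taylor polynomials at $t=1$ are $1+o(1)$ and differ by $O(e^{-p/4})$. By Lemma \ref{avg}, the expected remainders are $O(\eps^3)$. Hence
\[
EZ(S+\tilde h_1)^s\leq(1+C\eps^3)\,EZ(S+g_1)^s .
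\]
We iterate this and use $n\eps^3=o(p)$ and \eqref{conc}:
\[
EZ(\tilde S_k)^s\leq\exp\big\{sb\,E\max_{\mathcal A}a(G)+sC_1p+C_2s^2b^2p+o(p)\big\},\qquad C_2=C_2(m).
\]
Choose $s$ with $C_2sb\leq\delta/4$. Markov's inequality proves \eqref{claim}.

Apply \eqref{claim} first to a net on which $\|S\|\leq2\max|S(u)|$ for all forms. This gives $\|S_k\|\leq3p/(4\eta)$. Apply it next to a sufficiently fine net of pairs $(u,w)$. By Lemma \ref{KR}(a) and the norm bound, $\sup_{\mathcal A_\tau}a(S_k)\leq(E_0-3\eta)p$. Since $\|h_k\|=o(p)$ by \eqref{summand}, condition \eqref{cert} follows.
\end{proof}

The fine comparison uses the size of a form on the length scale $p^{-1/2}$:
\[
[h]_u=\max_{0\leq l\leq m}p^{-l/2}\|\nabla^lh(u)\| .
\]

\begin{lemma}\label{move}
There is $c_1>0$ with the following property. Let $S$ be regular, let $u_j$, $j\geq1$, be its peaks of height at least $(E_0-\eta/2)p$, and let $\|h\|\leq c_1p$. Then there are smooth paths $u_j(t)$, $0\leq t\leq1$, of distinct peaks of $S+th$ with $u_j(0)=u_j$. Every critical point of $S+h$ of height at least $(E_0-\eta/4)p$ is some $u_j(1)$. The heights $y_j(t)$ satisfy $y_j'(t)=h(u_j(t))$, and
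\[
|u_j(t)-u_j|\leq\frac Cp|\nabla h(u_j)|,\qquad|y_j^{(l)}(t)|+\Big|\frac{d^l}{dt^l}V(u_j(t))\Big|\leq C[h]_{u_j(t)}^l\quad(1\leq l\leq4).
\]
\end{lemma}

\begin{proof}
Take $c_1\leq\eta/8$ so small that $A_{S+th}\geq\eta p/2$ wherever $S+th\geq(E_0-7\eta/8)p$. In this region critical points follow the equation $u'=A_{S+th}(u)^{-1}\grad h(u)$, and their heights change at rate $h(u)$, hence by at most $\eta p/8$ in total. So the paths exist on all of $[0,1]$, forward from $S$ and backward from $S+h$, and they do not meet. Also
\[
|u_j'(t)|\leq Cp^{-1}\big(|\nabla h(u_j)|+\|h\||u_j(t)-u_j|\big),
\]
and Gronwall's inequality gives the first bound.

Fix $t$, put $u=u_j(t)$, and use the chart $z\mapsto(u+z/\sqrt p)/|u+z/\sqrt p|$ on $u^\perp$. At $z=0$, the function $S+th$ has zero gradient, Hessian at most $-\eta/2$, and derivatives of orders $2,\dots,5$ bounded by $C$. The derivatives of $h$ of orders $0,\dots,5$ are bounded by $C[h]_u$. In the original coordinates, H\"older's inequality gives $\|\nabla^lV(u)\|\leq C\sqrt p\,\|u\|_4^{2-l}\leq Cp^{l/2}$ for $1\leq l\leq4$. So the derivatives of $V$ in the chart are bounded. Implicit differentiation of the critical point equation gives $|z^{(l)}(t)|\leq C[h]_u^l$, and the chain rule completes the proof.
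\end{proof}

Fix $\beta$ so large that Proposition \ref{gauss} holds and \eqref{low} holds with $\delta=\eta/4$. Call $\phi:\R\to(0,\infty)$ \emph{admissible} if $\phi(y)\leq Ce^{\beta y}$ and the first four derivatives of $\log\phi$ are bounded. For a fixed admissible $\phi$ and $|\gamma|\leq1$, define
\[
Z_\gamma(S)=\sum_{u\in\Pk(S)}\phi(S(u)-b_p)\,e^{\gamma V(u)},\qquad\Psi_\gamma(S)=\frac1{1+Z_\gamma(S)} .
\]
The following lemma is the main step. It says that exchanging one observation costs no more than a change of $o(1/n)$ in the tilt $\gamma$.

\begin{lemma}\label{step}
Under \eqref{hyp} there are numbers $0<\theta_n=o(1/n)$ such that, for every deterministic regular form $S$ and all $|\gamma|\leq3/4$,
\begin{align*}
E\Psi_{\gamma+\theta_n}(S+h_1)&\leq E\Psi_\gamma(S+g_1)+e^{-cp},\\
E\Psi_{\gamma+\theta_n}(S+g_1)&\leq E\Psi_\gamma(S+h_1)+e^{-cp}.
\end{align*}
\end{lemma}

\begin{proof}
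Put $\theta=\eps^3$ if $m\geq4$, and $\theta=\eps^3p^{-1/2}+\eps^4$ if $m=3$. By \eqref{hyp}, $n\theta\to0$.

Let $h$ be $h_1$ or $g_1$. On the corresponding event $\Omega$, Lemma \ref{move} applies. Define
\[
w_j(t)=\phi(y_j(t)-b_p)e^{\gamma V(u_j(t))},\qquad\psi^h_\gamma(t)=\Big(1+\sum_jw_j(t)\Big)^{-1}.
\]
By \eqref{low}, $E\Psi_\gamma(S+h)=E[\psi_\gamma^h(1)1_\Omega]+O(e^{-p})$. The following quantities do not depend on $h$:
\[
\pi_0=\psi_\gamma^h(0),\qquad\pi_j=\pi_0w_j(0)\quad(j\geq1),\qquad R=\pi_0\sum_{j\geq1}\pi_jV(u_j).
\]
Let $\langle\cdot\rangle$ be the average under the probability vector $(\pi_j)_{j\geq0}$. With $\zeta_0=0$ and $\zeta_j(t)=\log(w_j(t)/w_j(0))$, we have $\psi_\gamma^h(t)=\pi_0\langle e^{\zeta(t)}\rangle^{-1}$.

\emph{Step 1: the remainder.} Write $N_j=N_{u_j}$. By Lemma \ref{move} and \eqref{summand}, $\sqrt p\,|u_j(t)-u_j|\leq C\eps N_j^{m-1}\leq N_j$. Expanding the polynomial $h$ at $u_j$ gives $[h]_{u_j(t)}\leq C\eps N_j^m$. Hence Lemma \ref{avg} applies with
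\[
\Delta_0=0,\qquad\Delta_j=C\eps N_j^m\leq C\omega N_j^2 .
\]
Since $\omega\to0$ and $N_j$ is sub-Gaussian, $E[\Delta_j^le^{9\Delta_j}1_\Omega]\leq C\eps^l$ for $0\leq l\leq4$. Since $V\geq1$, it follows that
\begin{equation}\label{rem}
E\Big[\sup_{0\leq t\leq1}|(\psi_\gamma^h)^{(l)}(t)|\,1_\Omega\Big]\leq C\eps^lR,\qquad l=3,4 .
\end{equation}

\emph{Step 2: the Taylor coefficients.} By implicit differentiation, $(\psi_\gamma^h)^{(l)}(0)=P_l(h)$, where $P_l$ is a deterministic homogeneous polynomial of degree $l$ in the coefficients of $h$. By Lemmas \ref{avg} and \ref{move} and homogeneity, every form $h$ satisfies
\begin{equation}\label{coef}
|P_l(h)|\leq C\pi_0\sum_{j\geq1}\pi_j[h]_{u_j}^l\leq C\|h\|^l .
\end{equation}
The forms $h_1$ and $g_1$ have the same mean and covariance, so $EP_l(h_1)=EP_l(g_1)$ for $l=1,2$.

For $m=3$ we also need the third coefficient. By symmetry, $EP_3(g_1)=0$. Since $h_1$ is odd in $X_1$, also $EP_3(h_1)=0$ when $X_1$ is Gaussian. Replace the coordinates of $X_1$ by standard normal ones, one at a time. The form $h_1$ is affine in $x_{1i}$, with slope
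\[
h^{[i]}(u)=\sqrt{6p/n}\;u_i\,e_2(X^{(i)}\circ u),
\]
where $X^{(i)}$ is the current vector with its $i$-th coordinate set to zero. So $P_3(h_1)$ is a cubic in $x_{1i}$ with leading coefficient $P_3(h^{[i]})$, and the $i$-th replacement changes its mean by $|Ex_{11}^3\cdot EP_3(h^{[i]})|$. The product rule and \eqref{polar} for $e_2$ give
\[
E[h^{[i]}]_u^3\leq CK^6(p/n)^{3/2}(|u_i|^3+p^{-3/2}).
\]
Moreover $|Ex_{11}^3|\leq CK^3$ and $\|u\|_3^3\leq\|u\|_4^2=V(u)/\sqrt p$. Summing over $i$ in \eqref{coef}, we obtain $|EP_3(h_1)|\leq C\eps^3p^{-1/2}R$.

Now use Taylor's formula and \eqref{rem}, with $l=4$ for $m=3$ and $l=3$ otherwise:
\begin{equation}\label{diff}
|E\Psi_\gamma(S+h_1)-E\Psi_\gamma(S+g_1)|\leq C\theta R+e^{-cp}.
\end{equation}

\emph{Step 3: absorbing the error.} Let $0\leq\gamma'-\gamma\leq p^{-1/2}$. Passing from $\gamma$ to $\gamma'$ multiplies each weight by a factor in $[1,e]$. By Lemma \ref{move} and $V\geq1$, we have $V(u_j(1))\geq V(u_j)e^{-\Delta_j}$, provided the constant in $\Delta_j$ is large enough. Therefore, on $\Omega$,
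\[
-\partial_{\gamma'}\psi_{\gamma'}^h(1)\geq c\,\pi_0\sum_{j\geq1}\pi_jV(u_j)\,e^{-2\Delta_j}\langle e^\Delta\rangle^{-2}.
\]
By Jensen's inequality,
\[
E\big[e^{-2\Delta_j}\langle e^\Delta\rangle^{-2}\mid\Omega\big]\geq\exp\big\{-2E[\Delta_j\mid\Omega]-2\log E[\langle e^\Delta\rangle\mid\Omega]\big\}\geq c .
\]
Integrating in $\gamma'$, we get
\[
E\Psi_{\gamma'}(S+h)\leq E\Psi_\gamma(S+h)-c(\gamma'-\gamma)R+Ce^{-p}.
\]
Together with \eqref{diff}, this proves the lemma with $\theta_n$ a large constant multiple of $\theta$.
\end{proof}

\subsection{Main Proofs}

\noindent\textbf{Proof of Theorem \ref{th1}.} By passing to subsequences, we may assume that either $n\leq p^{8m}$ for all $n$, or $n>p^{8m}$ for all $n$.

\emph{Case 1: $n\leq p^{8m}$.} We use only \eqref{hyp}, which holds here with a constant $K$. Since $S_k=S_k^\circ+h_k$ and $S_{k-1}=S_k^\circ+g_k$, we may condition on $S_k^\circ$ and apply Lemmas \ref{coarse} and \ref{step} for $k=1,\dots,n$. With $\gamma_n=n\theta_n\to0$, this gives, for $|\gamma|\leq1/2$,
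\begin{equation}\label{sandwich}
E\Psi_{\gamma+\gamma_n}(G_0)-o(1)\leq E\Psi_\gamma(H)\leq E\Psi_{\gamma-\gamma_n}(G_0)+o(1).
\end{equation}
Take first $\gamma=1/2$ and $\phi(y)=te^{\beta y}$, and let $t\downarrow0$ after $n\to\infty$. Since $W_\beta$ is tight, we find that
\begin{equation}\label{tight}
\sum_{u\in\Pk(H)}e^{\beta(H(u)-b_p)+V(u)/2}\quad\text{is tight.}
\end{equation}

Next take $\gamma=0$. By convexity, $|Z_{\pm\gamma_n}(G_0)-Z_0(G_0)|\leq C\gamma_nW_\beta$, which tends to $0$ in probability. Applying \eqref{sandwich} to $t\phi$, we get
\[
E\frac1{1+tZ_0(H)}-E\frac1{1+tZ_0(G_0)}\to0\qquad\text{for every }t>0 .
\]
These transforms determine laws on $[0,\infty)$. So $Z_0(H)$ and $Z_0(G_0)$ have the same subsequential limit laws, for every admissible $\phi$.

Let $\varphi\geq0$ be smooth, zero near $-\infty$ and constant near $+\infty$. Then $\varphi(y)+te^{\beta y}$ is admissible for $t>0$. Let $t\downarrow0$, using \eqref{tight} and Proposition \ref{gauss}. It follows that $\sum_{u\in\Pk(H)}\varphi(H(u)-b_p)$ has the same limit law as the corresponding sum for $G_0$. Hence $\{H(u)-a_p:u\in\Pk(H)\}$ converges to $\Pi$, vaguely on $(-\infty,\infty]$.

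W.h.p.\ $H$ is regular, so all its critical points above $(E_0-\eta)p$ are peaks. This proves the assertion on eigenvalues. By \eqref{tight}, the corresponding eigenvectors have $V(u)=O_P(1)$.

\emph{Case 2: $n>p^{8m}$.} Here only $E|x_{11}|^3<\infty$ is needed. We use Yurinskii's coupling \cite[Chapter 10]{Po}: a sum of independent centered vectors $\chi_k\in\R^d$ can be coupled with a Gaussian vector of the same covariance so that their distance exceeds $3t$ with probability at most $CB(1+|\log B|/d)$, where $B=dt^{-3}\sum_kE|\chi_k|^3$.

Take $\chi_k=n^{-1/2}(x_{ki_1}\cdots x_{ki_m})_{i_1<\dots<i_m}$ and $t=1/p$. Then $B\leq Cp^{5m/2+3}/\sqrt n\to0$. So we can arrange that $\|H-G_0\|\leq3/\sqrt p$ w.h.p. The conclusions follow from Proposition \ref{gauss} and Lemma \ref{move}, applied with $S=G_0$ and $h=H-G_0$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{th2}.} Case 2 above applies unchanged, so suppose $n\leq p^{8m}$. In this proof $r$ is the moment exponent. Put $K=(np)^{1/r}$. The assumption on $r$ gives $K^{6m}p^{m-1}=o(n)$.

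We truncate $x=x_{11}$ without changing its first two moments. Let $t=Ex^21\{|x|>K\}=o(K^{2-r})$. Let $\mathcal E$ be the union of $\{|x|>K\}$ and an independent event of probability $2t/K^2$. Then $P(\mathcal E)=o(1/(np))$ and
\[
K|Ex1_{\mathcal E}|\leq Ex^21_{\mathcal E}\leq2t\leq K^2P(\mathcal E).
\]
So on $\mathcal E$ we can replace $x$ by a variable with values in $\{-K,0,K\}$ and the same conditional mean and second moment. Do this independently for all entries. W.h.p.\ no entry changes, and the new entries satisfy \eqref{iid} and \eqref{hyp} with $2K$ in place of $K$. Case 1 applies to them. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{th3}.} We may assume $\delta\leq1$. Put $q=p^{m/2}$, $\rho=p^{-\delta/2}$ and $v_k=X_k/|X_k|$, with $v_k$ any fixed unit vector if $X_k=0$. Then $\sqrt{np}\leq\rho q$ and $p\leq\rho q$. Call an event \emph{overwhelming} if its complement has probability $O(p^{-b})$ for every $b$. Write $Y\prec y$, or $Y=O_\prec(y)$, if $|Y|\leq p^\kappa y$ is overwhelming for every $\kappa>0$. Then $x_{ki}\prec1$ and $|X_k|^2-p\prec\sqrt p$. By \eqref{polar},
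\begin{equation}\label{rankone}
\|f_k-\langle X_k,\cdot\rangle^m\|\prec q/p .
\end{equation}

\emph{Step 1: a global bound.} We show that for each fixed $\gamma>0$ it is overwhelming that
\begin{equation}\label{global}
|F(u)|\leq(1+\gamma)\,p\max_k|\langle X_k,u\rangle|^{m-2}+\gamma q\qquad\text{for all }u\in\Sp .
\end{equation}
Let $u$ range over a net of size $e^{Cp}$. Put $J(u)=\{k:\|X_k\circ u\|_*>\log p\}$ and $s=\lceil p/\log^{3/2}p\rceil$. Then $P(|J(u)|\geq s)\leq(2ne^{-c\log^2p})^s$, so $|J(u)|<s$ on the whole net. The variables $f_k(u)1\{k\notin J(u)\}$ are bounded by $C\log^mp$, and their means are smaller than any power of $1/p$. By Hoeffding's inequality their sum is $O_\prec(\sqrt{np})$, uniformly on the net.

The columns $X_k$, $k\in J$, with $|J|\leq s$, form a matrix of norm at most $\sqrt p+C(\sqrt s+t)$, with probability at least $1-2e^{-t^2}$; see \cite[Theorem 4.6.1]{Ve}. There are $e^{o(p)}$ such sets $J$. Hence $\sum_{k\in J(u)}\langle X_k,u\rangle^2\leq(1+o(1))p$. Also, by \eqref{polar} and Young's inequality, $|f_k(u)|\leq(1+\gamma/2)|\langle X_k,u\rangle|^m+O_\prec(1)$. This proves \eqref{global} on the net, with $o(q)$ in place of $\gamma q$. In particular $\|F\|\leq Cq$. Both sides of \eqref{global} are then $Cq$-Lipschitz, and a fine enough net gives the claim.

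\emph{Step 2: the peak near $v_k$.} The form $F_k=F-f_k$ is independent of $v_k$, and it is overwhelming that $\|X_l\circ v_k\|_*\leq\log p$ for all $l\neq k$. Truncate each summand at this event. By \eqref{polar}, its first and second derivatives at $v_k$ in a fixed direction are sub-Gaussian and sub-exponential respectively, with norms at most $C\log^mp$. Hoeffding's and Bernstein's inequalities and a net give
\[
F_k(v_k)\prec\sqrt n,\qquad|\nabla F_k(v_k)|\prec\sqrt{np},\qquad\|\nabla^2F_k(v_k)\|\prec\sqrt{np}+p .
\]
With \eqref{rankone}, we get $|\grad F(v_k)|\prec\sqrt{np}+q/p$ and $A_F(v_k)=mqI+O_\prec(\rho q)$.

Since $\|F\|\leq Cq$, we have $A_F\geq q$ and $F>0$ on a cap about $v_k$ of small fixed radius. Let $Y_k$ be the maximum of $F$ on this cap. It is attained at a unique peak $u_k$, and
\begin{equation}\label{local}
|u_k-v_k|\prec\rho,\qquad A_F(u_k)=mqI+O_\prec(\rho q),\qquad Y_k-|X_k|^m\prec\frac qp+\sqrt n+\frac{np}q .
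\end{equation}
By \eqref{global} with small $\gamma$, a global maximizer of $F$ lies in the cap about some $v_k$ or $-v_k$. Since $F(-u)=(-1)^mF(u)$, it is overwhelming that $\lambda_1=\max_kY_k$.

\emph{Step 3: concentration.} Let $Z=Y_1-|X_1|^m$ and $d_n=EZ$. Regard $Z$ as a function of the independent variables $X_2,\dots,X_n,x_{11},\dots,x_{1p}$, and let $Z^{(j)}$ be its value after the $j$-th of them is resampled. By \cite{BBLM}, for $b\geq2$,
\begin{equation}\label{ES}
E|Z-EZ|^b\leq C(b)\,E\Big(\sum_j(Z-Z^{(j)})^2\Big)^{b/2}.
\end{equation}
All moments of $Z$ are polynomially bounded, so we may work on overwhelming events.

For $l\geq2$, let $u$ be the peak of $F-f_l$ near $v_1$. It is independent of $X_l$. Hence $f_l(u)\prec1$ and $|\grad F(u)|=|\grad f_l(u)|\prec\sqrt p$. By concavity, $0\leq Y_1-F(u)\prec p/q$. So removing $X_l$ changes $Z$ by $O_\prec(1)$, and the same is true of resampling it.

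Now let $x_{1i}$ vary between its value and the resampled one. This changes $F$ by $O_\prec(q/\sqrt p)$ in norm and $v_1$ by $O_\prec(p^{-1/2})$. So the first two estimates in \eqref{local} persist along the segment. Write $u=u_1$, $v=v_1$ and $\partial=\partial/\partial x_{1i}$. The form $F$ is affine in $x_{1i}$, with
\[
\partial F(w)=mw_i\,\chi(w),\qquad\|\chi-\langle X_1,\cdot\rangle^{m-1}\|\prec q/p .
\]
Differentiating the peak value gives
\begin{align*}
\partial Y_1&=\partial F(u)=mu_i|X_1|^{m-1}(1+O_\prec(\rho)),\\
\partial^2Y_1&=\langle\grad\partial F(u),A_F(u)^{-1}\grad\partial F(u)\rangle=m(q/p)(1+O_\prec(\rho)).
\end{align*}
On the other hand, $\partial|X_1|^m=mv_i|X_1|^{m-1}$ and $\partial^2|X_1|^m=m(q/p)(1+O_\prec(\rho))$. By Taylor's formula, resampling $x_{1i}$ changes $Z$ by
\[
O_\prec\big(p^{(m-1)/2}(|u_i-v_i|+\rho p^{-1/2})\big).
\]
So the sum in \eqref{ES} is $O_\prec(n+\rho^2p^{m-1})=O_\prec(\rho^2p^{m-1})$, and $Z-d_n\prec\rho p^{(m-1)/2}$.

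\emph{Step 4: conclusion.} The same bound holds with any $k$ in place of $1$. By Step 2,
\[
\lambda_1-d_n=q+\frac m2p^{m/2-1}\max_k(|X_k|^2-p)+O_\prec(\rho p^{(m-1)/2}).
\]
The variables $(|X_k|^2-p)/(\nu\sqrt p)$ are i.i.d. By Cram\'er's moderate deviation theorem, their upper tails are asymptotic to the standard normal tail up to level $o(p^{1/6})$. Since $\log n=O(\log p)$, their maximum, centered at $\ell_n$ and multiplied by $\sqrt{2\log n}$, converges to the standard Gumbel law. The error term is negligible on this scale. If $n\leq p^{m-3/2-\delta}$, the last estimate in \eqref{local} shows that $d_n$ is negligible as well. \hfill$\Box$

\end{document}
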